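\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\tu}{\tilde u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbf E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}

\title[Continuum limit beyond blow-up]{On the continuum limit beyond blow-up for the saturable discrete nonlinear Schr\"odinger equation on a large finite square lattice}
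\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing saturable discrete nonlinear Schr\"odinger equation on a finite square lattice, as the mesh size and the saturation tend to zero and the domain expands. The limiting cubic equation may blow up at a time $T$, whereas the lattice flow is global and reversible. For data in the stable log-log regime, with no symmetry, we prove that the lattice solutions converge strongly before $T$, and that at every time $t\ge T$ at least the ground state mass concentrates at a point. The saturation may be as small as a power of the mesh size. The main step is an irreversibility theorem for saturated equations on the plane, which holds on the whole $H^1$-open set of log-log data near the ground state mass and is stable under forcing. For these data it answers the question, going back to Merle, whether blow-up persists in the limit of vanishing saturation.
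\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}

Let $\pi/h$ and $R$ be large integers with $R\sim h^{-\alpha}$ for a fixed $\alpha>0$. Let
\[\Omega=h\mathbb Z^2\cap[-\pi R,\pi R]^2,\]
and let $\Delta_\Omega$ be the five-point Laplacian with zero boundary values. Fix a smooth radial function $\eta:\R^2\to[0,1]$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$, and put $\eta_R=\eta(\cdot/R)$. We denote by $d_hf(x)$ the average of $f$ over the cell $x+[0,h)^2$. Conversely, $p_hw$ is the function equal to $w(x)$ on the cell of each $x\in\Omega$ and to zero elsewhere.

We study the focusing saturable lattice equation
\begin{equation}\label{DNLS}
i\partial_tw+\Delta_\Omega w+\frac{|w|^2w}{1+\ve|w|^2}=0,\qquad w(0)=\eta_R\,d_hu_0 .
\end{equation}
As $h,\ve\to0$, its formal limit is the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
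i\partial_tU+\Delta U+|U|^2U=0,\qquad U(0)=u_0,\qquad x\in\R^2 .
\end{equation}

For the defocusing cubic equation on $\Omega$, Hong, Kwak and Yang \cite{HKY} proved the continuum limit at every time. Other lattices and schemes are treated in \cite{IZ,KLS,HY,HKNY}. These results concern times at which the limiting solution is regular. With the focusing sign, $U$ may blow up at a finite time $T$, while $w$ exists forever. A global description of the continuum limit must therefore say what happens after $T$. Since \eqref{DNLS} is Hamiltonian and reversible, the first question is whether the collapsed solution expands again.

This question already arises without the lattice. Merle \cite{M1} studied the vanishing saturation limit for radial data, and described it under a hypothesis which excludes loss of mass at infinity. Following this work, blow-up is called stable under saturation if the $H^1$ norms of the approximations are unbounded at every $t\ge T$; see the list of questions in \cite{Lan}. Formal asymptotics predict that stable collapse leaves a permanent point mass \cite{Mal,FK}, and recent simulations are reported in \cite{Ruf}. On the other hand, there are conservative approximations of unstable blow-up solutions which return to a regular state immediately after $T$ \cite{M2,MRS}. Lan \cite{Lan} settled the corresponding questions for the critical gKdV equation. In higher dimensions, Tao \cite{Tao} constructed radial weak continuations of NLS by discarding the collapsed mass.

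\subsection{Main result}

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$, and let $M_Q=\|Q\|_{L^2}^2$. For a small absolute constant $m_*>0$, let $\mathcal O$ be the set of $u_0\in H^1(\R^2)$ such that $M_Q<\|u_0\|_{L^2}^2<M_Q+m_*$ and $U$ blows up at a time $T\in(0,\infty)$ with
\begin{equation}\label{loglog}
\|\nabla U(t)\|_{L^2}^2\ls\frac{\log|\log(T-t)|}{T-t}\qquad(t\uparrow T).
\end{equation}
By the work of Merle and Rapha\"el \cite{MR1,MR2,Rap}, $\mathcal O$ is open in $H^1$ and contains all negative energy data in this range of masses.

\begin{theorem}[Continuum limit before and after blow-up]\label{main}
For each $\alpha>0$ there is $\beta_0>0$ with the following property. Let $u_0\in\mathcal O\cap H^2$ with $xu_0\in L^2$. Let $w$ solve \eqref{DNLS}, where $\ve=\ve(h)\to0$ and $\ve\ge h^{\beta_0}$. Then, as $h\to0$:

$(i)$ $p_hw\to U$ in $C([0,T'];L^2)$ for every $T'<T$.

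$(ii)$ For every $T_1>T$ and every $\rho>0$,
\[\liminf_{h\to0}\ \inf_{T\le t\le T_1}\ \sup_{x_0\in\R^2}\int_{|x-x_0|\le\rho}|p_hw(t,x)|^2\,dx\ge M_Q .\]
In particular, at no time $t\ge T$ does $p_hw(t)$ have a subsequence which converges in $L^2$.
\end{theorem}

The heart of the matter is a theorem on the plane. Let $\theta\in C^\infty([0,\infty))$ satisfy $\theta(0)=0$, $\theta'(0)>0$ and $0\le\theta'\le C$, and put
\[N_\ve(u)=\big(1-\theta(\ve|u|^2)\big)|u|^2u .\]
The choice $\theta(s)=s/(1+s)$ gives the nonlinearity of \eqref{DNLS}, and $\theta(s)=s$ gives the cubic-quintic equation. We regard $\theta$ as fixed, so absolute constants, including $m_*$, may depend on it.

\begin{theorem}[Irreversibility of stable collapse]\label{irr}
Let $u_0\in\mathcal O$ and $T_1>T$. Suppose that $u_\ve,f_\ve\in C([0,T_1];H^1(\R^2))$ satisfy, along a sequence $\ve\to0$,
\begin{equation}\label{SNLS}
i\partial_tu_\ve+\Delta u_\ve+N_\ve(u_\ve)=f_\ve,\qquad u_\ve(0)\to u_0\text{ in }H^1,\qquad\|f_\ve\|_{L^\infty_tH^1}=O(\ve^2).
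\end{equation}
Then
\[\lim_{\ve\to0}\ \inf_{T\le t\le T_1}\|\nabla u_\ve(t)\|_{L^2}=\infty,\]
and the concentration statement of Theorem \ref{main}$(ii)$ holds for $u_\ve$.
\end{theorem}

With $f_\ve=0$, this shows that blow-up is stable under saturation for every $u_0\in\mathcal O$. No symmetry and no spatial decay are assumed, and the center of the collapsed core is free to move.

The proof is by contradiction. Suppose that $u_\ve$ returns to a bounded set of $H^1$ after $T$. Then its outgoing waves are controlled by the future and its incoming waves by the past. This gives a scale-invariant gradient bound away from the core, and it confines the motion of the core. Next, log-log collapse leaves an excess mass $\mu\sim(\log|\log\rho|)^{-2}$ in the disc of radius $\rho$, which is almost independent of $\rho$. A new monotonicity formula with logarithmic weights shows that this mass is incompatible with a second collapse shortly after $T$. The only remaining possibility is a single rebound at time $T$, and this contradicts the rate \eqref{loglog}.

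\begin{remark}
$(i)$ Like the log-log theory itself, the proof uses the spectral property of Merle and Rapha\"el. In two dimensions it was verified with numerical assistance in \cite{FMR}.

$(ii)$ We do not identify the regular part of the limit after $T$, and we do not prove that the point mass is exactly $M_Q$. The exponent $\beta_0$ is not optimized. The unsaturated lattice, $\ve=0$, is not covered.
\end{remark}

\subsection{Reduction of the proof of Theorem \ref{main}}

A direct comparison of $w$ with the exact solution of the saturated equation costs a factor $e^{Ct/\ve}$, which is useless when $\ve$ is a power of $h$. Instead, we use the Strichartz estimate of \cite{HKY} to bound the discrete $H^2$ norm of $w$ by a power of $1/\ve$. A smooth interpolant of $w$ then solves \eqref{SNLS}, and Theorem \ref{irr} applies. This is why the forcing is needed. It is also why we cannot assume symmetry, since the interpolant is not radial even if $u_0$ is.

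\subsection{Organization of the paper}

Section \ref{s2} collects known results, and Section \ref{s3} sets up the analysis near the ground state. The monotonicity formula is proved in Section \ref{s4} and the exterior estimates in Section \ref{s5}. Theorem \ref{irr} is proved in Section \ref{s6}. Section \ref{s7} contains the lattice estimates, and Section \ref{s8} completes the proof of Theorem \ref{main}.

\section{Nonlinear Schr\"odinger equation on the plane}\label{s2}

We write $\|\cdot\|$ for the $L^2$ norm, $\ip fg=\operatorname{Re}\int f\bar g$, and $\psi=\psi_1+i\psi_2$ for real and imaginary parts. The energy and the momentum are
\[E(u)=\tfrac12\|\nabla u\|^2-\tfrac14\|u\|_{L^4}^4,\qquad \cM(u)=\im\int\bar u\nabla u .\]

\subsection{The ground state and log-log blow-up}

Put $\Lambda=1+y\cdot\nabla$, $Z=\frac14|y|^2Q$, $L_+=-\Delta+1-3Q^2$ and $L_-=-\Delta+1-Q^2$. Then
\begin{equation}\label{alg}
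\begin{gathered}
L_-Q=0,\quad L_+\Lambda Q=-2Q,\quad L_-Z=-\Lambda Q,\quad L_-(yQ)=-2\nabla Q,\\
\ip Q{\Lambda Q}=0,\qquad\ip Q{\Lambda^2Q}=-\|\Lambda Q\|^2,\qquad\ip Z{\Lambda Q}=-\tfrac14\|yQ\|^2 .
\end{gathered}
\end{equation}
Let $\cE(\psi)=\|\nabla\psi\|^2+\int|\psi|^2e^{-|y|}$. By the Poincar\'e and Sobolev inequalities, $\|e^{-c|y|}\psi\|_{L^p}^2\ls\cE(\psi)$ for all $c>0$ and $2\le p<\infty$.

\begin{proposition}\label{known}
$(i)$ \textup{(\cite{MR1,Rap})} For every $\delta>0$ there is $m>0$ as follows. If $0\ne g\in H^1$, $\|g\|^2\le M_Q+m$ and $E(g)\le m\|\nabla g\|^2$, then $\|e^{-i\gamma}\la g(\la\cdot+q)-Q\|_{H^1}\le\delta$ for some $\la,\gamma,q$.

$(ii)$ \textup{(\cite{W})} If $Y$ is a real Schwartz function with $\ip YQ\ne0$, then
\[\ip{L_+\psi_1}{\psi_1}+\ip{L_-\psi_2}{\psi_2}\ge c\|\psi\|_{H^1}^2-C\big(\ip{\psi_1}Q^2+\ip{\psi_1}{\Lambda Q}^2+|\ip{\psi_1}{yQ}|^2+\ip{\psi_2}Y^2\big).\]

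$(iii)$ \textup{(Spectral property \cite{MR1,FMR})} If $\psi_1\perp Q,\Lambda Q,yQ$ and $\psi_2\perp\Lambda Q,\Lambda^2Q,\nabla Q$, then
\[\mathcal H(\psi):=\|\nabla\psi\|^2+\int Q\,(y\cdot\nabla Q)(3\psi_1^2+\psi_2^2)\ge c\,\cE(\psi).\]
\end{proposition}

\begin{theorem}[Merle and Rapha\"el \cite{MR3}]\label{MR}
Let $u_0\in\mathcal O$. There are $u^*\in L^2$, $x_T\in\R^2$ and parameters $\la_0(t)\to0$, $q_0(t)\to x_T$, $\gamma_0(t)$ such that
\[U(t)-\la_0^{-1}e^{i\gamma_0}Q\big((\cdot-q_0)/\la_0\big)\to u^*\quad\text{in }L^2\text{ as }t\uparrow T.\]
Moreover, for small $\rho>0$,
\begin{equation}\label{ustar}
\int_{|x-x_T|\le\rho}|u^*|^2\sim\frac1{(\log|\log\rho|)^2}.
\end{equation}
\end{theorem}

\subsection{The saturated equation}

Put $G_\ve(s)=\int_0^ss'\theta(\ve s')\,ds'$ and $H_\ve(s)=s^2-2s^2\theta(\ve s)+2G_\ve(s)$. Then $H_\ve(s)\le s^2$ and $|H_\ve(s)|\ls s^2+\ve s^3$. The energy of \eqref{SNLS} is $E_\ve(u)=E(u)+\frac12\int G_\ve(|u|^2)$, and
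\begin{equation}\label{sigma}
2\|\nabla u\|^2-\int H_\ve(|u|^2)=4E_\ve(u)+\sigma,\qquad\sigma:=2\int_{\R^2}\int_0^{|u|^2}\ve s^2\theta'(\ve s)\,ds\,dx\ge0 .
\end{equation}

Let $S=L^\infty_tL^2_x\cap L^4_{t,x}$ and $S'=L^1_tL^2_x+L^{4/3}_{t,x}$. The function $N_\ve(u)-|u|^2u$ is $O(\ve|u|^5)$, and its derivative is $O(\ve|u|^4)$. Hence the $H^1$ local theory \cite{Caz} is uniform in $\ve\le1$. If $\|u(t_0)\|_{H^1}\le A$ and the forcing is at most $1$ in $H^1$, then $u$ and $\nabla u$ are bounded in $S$ by $C(A)$ on $|t-t_0|\le c(A)$. By the same theory, solutions of \eqref{SNLS} satisfy
\begin{equation}\label{before}
u_\ve\to U\quad\text{in }C([0,T'];H^1)\text{ for every }T'<T .
\end{equation}

Finally, if $O$ is the complement of a disc, extension by inversion gives the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|g\|_{L^4(O)}^4\ls\|g\|_{L^2(O)}^2\|\nabla g\|_{L^2(O)}^2,\qquad\|g\|_{L^p(O)}^p\ls\|g\|_{L^4(O)}^4\|\nabla g\|_{L^2(O)}^{p-4}\quad(p=6,8),
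\end{equation}
with constants independent of the disc.

\section{Preliminaries near the ground state}\label{s3}

In Sections \ref{s3}--\ref{s6}, $u=u_\ve$ and $f=f_\ve$ are as in Theorem \ref{irr}, and $\ve$ is small. We apply Galilean transformations so that $\cM(u_\ve(0))=0$. Their velocities converge, so the hypotheses and the conclusion are unchanged. Then, on $[0,T_1]$,
\[\|u(t)\|^2=\|u_0\|^2+o(1),\qquad\cM(u(t))=O(\ve^2).\]
Put $\bE=|E(u_0)|+1$. The small absolute constant $\delta$ is fixed in Sections \ref{s4} and \ref{s5}, and it determines $m_*$. In Sections \ref{s3}--\ref{s5}, implicit constants are absolute and independent of $\delta$. The present section adapts the modulation analysis of \cite{MR1,MR2}.

\subsection{Decomposition}

Let $Q_b=Q-ibZ$.

\begin{lemma}\label{dec}
We have $|E_\ve(u)|\le\bE$ and $\ve\|\nabla u\|^2\le1$ on $[0,T_1]$. If $A_0$ is large in terms of $\bE$, then on any interval where $\|\nabla u\|\ge A_0$ there are $C^1$ parameters $\la,\gamma,b,q$ such that
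\[u=\la^{-1}e^{i\gamma}(Q_b+\psi)(y),\qquad y=z/\la,\quad z=x-q(t),\]
with $\psi_1\perp\Lambda Q,yQ$ and $\psi_2\perp\Lambda Q,\Lambda^2Q$. Setting $k=\ve/\la^2$ and $\kappa=k+\bE\la^2$, we have
\[|b|+\|\psi\|_{H^1}+\kappa\le\delta,\qquad\la\|\nabla u\|\sim1,\qquad\la^2\sigma\sim k .\]
\end{lemma}

\begin{proof}
Consider a time at which $|E_\ve|\le\bE$ and $\|\nabla u\|\ge A_0$. Since $E\le E_\ve$, Proposition \ref{known}$(i)$ applies. By \eqref{alg} and the implicit function theorem we obtain the decomposition, with $|b|+\|\psi\|_{H^1}+\bE\la^2$ as small as we wish. With $v=Q_b+\psi$,
\begin{equation}\label{en}
\la^2E_\ve(u)=E(v)+\tfrac12\int G_k(|v|^2).
\end{equation}
As $v$ is close to $Q$, the last integral is $\gtrsim\min(k,1)$. Since $E(Q)=0$, it follows that $k$ is small. Then $\theta'(0)>0$ gives $\int G_k(|v|^2)\sim k$ and $\la^2\sigma\sim k$.

Thus $\ve\|\nabla u\|^2\le1$ as long as $|E_\ve|\le\bE$. During this time,
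\[|\tfrac d{dt}E_\ve(u)|\ls\|f\|_{H^1}(\|\nabla u\|+\|N_\ve(u)\|)=O(\ve).\]
By continuity, $|E_\ve|\le\bE$ on all of $[0,T_1]$.
\end{proof}

We write
\[\tu=\la^{-1}e^{i\gamma}\psi(y),\qquad\cE=\cE(\psi),\qquad D=\cE+b^2,\qquad\zeta=\psi-ibZ .\]
Note that $\cE(\zeta)\sim D$, because $b$ is a multiple of $\ip{\zeta_2}{\Lambda Q}$. Expanding \eqref{en} at $Q$ gives
\begin{equation}\label{en2}
2\la^2E_\ve=-2\ip{\psi_1}Q+\|\nabla\zeta\|^2-\int Q^2(3\zeta_1^2+\zeta_2^2)+\int G_k(|v|^2)+O(\delta D).
\end{equation}
Similarly, $\la\cM(u)=-2\ip{\psi_2}{\nabla Q}+\cM(\psi)+O(D)$. Therefore
\begin{equation}\label{cons}
|\ip{\psi_1}Q|\ls D+\kappa,\qquad|\ip{\psi_2}{\nabla Q}|\ls|\cM(\psi)|+D+k,\qquad|\cM(\psi)|\le\delta\cE^{1/2}.
\end{equation}

\begin{lemma}[Local excess mass]\label{mass}
Let $\rho\le1$ and $|x_0-q|\le\rho/2$. Put $\chi=\eta_\rho(\cdot-x_0)$ and $m_\rho=\|\chi u\|^2-M_Q$. Then
\[c\,(D+k+\|\chi\tu\|^2)-C\bE\la^2/\rho^2\le m_\rho\le C\big(D+\kappa+\|\chi\tu\|^2+e^{-\rho/4\la}\big).\]
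\end{lemma}

\begin{proof}
Regard $\chi$ as a function of $y$. It equals $1$ for $|y|\le\rho/2\la$, so
\[m_\rho=2\ip{\psi_1}Q+\|\chi\zeta\|^2+O(e^{-\rho/4\la}).\]
The upper bound follows from \eqref{cons}. Adding \eqref{en2}, we find
\begin{multline*}
m_\rho=\ip{L_+(\chi\zeta_1)}{\chi\zeta_1}+\ip{L_-(\chi\zeta_2)}{\chi\zeta_2}+\int(1-\chi^2)|\nabla\zeta|^2\\
+\int G_k(|v|^2)+O(\delta D+\bE\la^2/\rho^2).
\end{multline*}
Choose $Y=\Lambda^2Q-c'\Lambda Q$ orthogonal to $Z$. Then $\ip{\zeta_2}Y=0$ and $\ip YQ\ne0$. Proposition \ref{known}$(ii)$ and \eqref{cons} give the lower bound.
\end{proof}

\subsection{Modulation equations}

Let $\partial_s=\la^2\partial_t$ and $\tilde\gamma=\gamma_s-1$. By \eqref{alg},
\[\Delta Q_b-Q_b+|Q_b|^2Q_b=-ib\Lambda Q+b^2Z^2Q_b .\]
Hence
\begin{equation}\label{tueq}
i\partial_t\tu+\Delta\tu+N_\ve(\tu)=f+\mathcal S,\qquad\mathcal S=\la^{-3}e^{i\gamma}\Sigma(y),
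\end{equation}
where
\begin{align*}
\Sigma&=-3Q^2\psi_1-iQ^2\psi_2+i(\tfrac{\la_s}\la+b)\Lambda Q+\tilde\gamma Q+\Sigma',\\
\Sigma'&=-b_sZ+i\tfrac{q_s}\la\cdot\nabla Q_b+\tfrac{\la_s}\la b\Lambda Z-i\tilde\gamma bZ-b^2Z^2Q_b-\mathcal N,\\
\mathcal N&=N_k(Q_b+\psi)-N_k(\psi)-|Q_b|^2Q_b-3Q^2\psi_1-iQ^2\psi_2 .
\end{align*}

\begin{lemma}\label{mod}
We have
\begin{gather*}
|\tfrac{\la_s}\la+b|+|\tilde\gamma|\ls\cE^{1/2}+b^2+k,\qquad|\partial_tq|\ls|\cM(\tu)|+(D+k)/\la,\\
\|e^{|y|/4}\Sigma'\|\ls\delta\cE^{1/2}+b^2+\kappa,\qquad\|e^{|y|/4}\Sigma\|\ls\cE^{1/2}+b^2+\kappa .
\end{gather*}
In particular, $|\partial_t(\la^2)|\ls D^{1/2}+k$.
\end{lemma}

\begin{proof}
We have $|\mathcal N|\ls e^{-3|y|/4}(|\psi|^2+|b||\psi|+k+k|\psi|^4)$, so $\|e^{|y|/4}\mathcal N\|\ls D+k$. In the variables $(s,y)$, equation \eqref{tueq} reads
\[i\psi_s-L_+\psi_1-iL_-\psi_2=-b_sZ+\tilde\gamma Q+i(\tfrac{\la_s}\la+b)\Lambda Q+i\tfrac{q_s}\la\cdot\nabla Q+\mathrm{Rem}.\]
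Let $\mathrm{Mod}$ be the sum of the absolute values of the four coefficients on the right. Pair the equation with $\Lambda Q$, $\Lambda^2Q$, $i\Lambda Q$ and $iy_jQ$. The term $i\psi_s$ drops out, and $\mathrm{Rem}$ contributes $O(D+k+D^{1/2}\mathrm{Mod})$. By \eqref{alg} we obtain $\mathrm{Mod}\ls\cE^{1/2}+b^2+k$. The first and last pairings then give
\[|b_s|\ls|\ip{\psi_1}Q|+D+k,\qquad|q_s/\la|\ls|\ip{\psi_2}{\nabla Q}|+D+k .\]
Now use \eqref{cons} and $\cM(\psi)=\la\cM(\tu)$.
\end{proof}

\subsection{Virial identities}

For a weight $W(t,\rho)$, where $\rho=|z|$, write $\dot W=\rho\,\partial_\rho W$. Time derivatives are denoted by primes. Define
\begin{align*}
P_W(g)&=\im\int W\bar g\,z\cdot\nabla g,\qquad\qquad\Lambda_Wg=Wz\cdot\nabla g+(W+\tfrac12\dot W)g,\\
\cK_W(g)&=\int2W|\nabla g|^2+2\dot W|\partial_\rho g|^2-\Delta(W+\tfrac12\dot W)\,|g|^2-(W+\tfrac12\dot W)H_\ve(|g|^2),\\
\cT_W(g)&=\im\int\bar g\,\big[(q'\cdot\nabla)(Wz)\big]\cdot\nabla g .
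\end{align*}
If $i\partial_tg+\Delta g+N_\ve(g)=F$ and $W$ is smooth and compactly supported in $z$, the localized virial identity is
\begin{equation}\label{vir}
\tfrac d{dt}P_W(g)=\cK_W(g)+2\ip F{\Lambda_Wg}-\cT_W(g)+P_{\partial_tW}(g).
\end{equation}
Put
\[\cR_W=\cK_W(\tu)+2\ip{\mathcal S}{\Lambda_W\tu}-\cT_W(\tu),\qquad B=\tfrac12\|yQ\|^2b-2\im\int\bar\psi\Lambda Q_b .\]
The quantity $\cR_W$ is linear in $W$, and it also makes sense for $W=1$.

\begin{lemma}\label{locvir}
We have $B'=\cR_1-\sigma+O(\bE)$, and
\[\la^2\cR_1\ge c\,\cE-C\delta(b^2+\kappa),\qquad-\tfrac{\la_s}\la B\ge cb^2-C(\cE+\kappa).\]
\end{lemma}

\begin{proof}
By \eqref{alg}, $B=\lim_{L\to\infty}(P_{\eta_L}(\tu)-P_{\eta_L}(u))$. Subtract the integrated identities \eqref{vir} for $\tu$ and $u$, and let $L\to\infty$. By \eqref{sigma},
\[B'=\cR_1-4E_\ve-\sigma+q'\cdot\cM(u)-2\ip f{\Lambda_1(u-\tu)}.\]
The last two terms are $o(1)$, since $|q'|\ls1/\la\le\ve^{-1/2}$.

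Next, $\Lambda$ is skew-adjoint and $\psi_1\perp\Lambda Q$, $\psi_2\perp\Lambda^2Q$. So the terms of $\Sigma$ proportional to $i\Lambda Q$ and $Q$ do not contribute to $\ip\Sigma{\Lambda\psi}$. Integrating by parts, we obtain
\[\la^2\cR_1\ge2\mathcal H(\psi)-\|\psi\|_{L^4}^4+2\ip{\Sigma'}{\Lambda\psi}-\tfrac{q_s}\la\cdot\cM(\psi).\]
After removing from $\psi$ its components along $Q$ and $i\nabla Q$, the spectral property gives
\[\mathcal H(\psi)\ge c\,\cE-C\ip{\psi_1}Q^2-C|\ip{\psi_2}{\nabla Q}|^2 .\]
By \eqref{cons} and Lemma \ref{mod}, all error terms are $O(\delta(D+\kappa))$. The last inequality follows from $B=\frac12\|yQ\|^2b+O(\cE^{1/2})$ and Lemma \ref{mod}.
\end{proof}

\section{A monotonicity formula with logarithmic weights}\label{s4}

Power weights do not give a positive Morawetz estimate in two dimensions, so we use a power of the logarithm. Fix $r\in(0,1]$. For $0<\rho\le2r$ put
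\[j=20+\log(r/\rho),\qquad a(\rho)=j^{-3/4},\qquad\text{so that}\quad\dot a=\tfrac34j^{-7/4}.\]
Let $\varsigma$ be smooth and nondecreasing, with $\varsigma=1$ on $[0,\frac12]$ and $\varsigma(y)=y$ for $y\ge2$. For $\la\ll r$ define
\[W=\eta(\rho/r)\,a\big(\la\varsigma(\rho/\la)\big)-a(\la),\qquad W_0(\rho)=W(\min(\rho,r)),\qquad\omega=W_0+\dot a(\la).\]
Then $W_0\ge0$ and $\omega$ are nondecreasing, and $W=0$ for $\rho\le\la/2$. For $2\la\le\rho\le r$ we have $W\ge a(\rho)-a(\rho/2)\gtrsim\dot a(\rho)$. Also, $\rho^{-1/2}\dot a(\rho)$ is decreasing. Hence
\begin{equation}\label{slow}
|W|+|\dot W|\ls\omega,\qquad\omega(\la)\sim\dot a(\la),\qquad\omega(\rho')\ls(\rho'/\rho)^{1/2}\omega(\rho)\quad(\rho'\ge\rho).
\end{equation}
With a large absolute constant $K_0$, set
\begin{align*}
\Psi&=P_{W+a(\la)}(\tu)-\big(a(\la)-K_0\dot a(\la)\big)B,\\
\cD&=\dot a(\la)\la^{-2}(D+k)+\int\omega|\nabla\tu|^2,\\
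\mathcal B&=\bE+\|\nabla\tu\|_{L^2(|z|\ge r)}^2+r^{-2}\|\tu\|_{L^2(|z|\le2r)}^2 .
\end{align*}

\begin{proposition}[Monotonicity]\label{mono}
Suppose that, at a given time, $\la/r$ is sufficiently small and
\begin{equation}\label{monohyp}
\rho\,\|\nabla\tu\|_{L^2(|z|\ge\rho)}\le1\qquad(0<\rho\le r).
\end{equation}
Then $\Psi'\ge c\,\cD-C\mathcal B$ at that time.
\end{proposition}

\begin{proof}
Below, $a_\la,\dot a_\la,\ddot a_\la$ denote values at $\rho=\la$. The weight $W+a_\la$ is supported in $\rho\le2r$, so $f$ contributes $O(\ve^2/\la)=o(1)$ to \eqref{vir}. By Lemma \ref{locvir},
\begin{equation}\label{dPsi}
\Psi'=K_0\dot a_\la\cR_1+(a_\la-K_0\dot a_\la)\sigma-\frac{\dot a_\la-K_0\ddot a_\la}{\la^2}\,\frac{\la_s}\la B+\cR_W+P_{\partial_t(W+a_\la)}(\tu)+O(\bE).
\end{equation}

\emph{Terms localized at the core.} The weight $\partial_t(W+a_\la)$ is $O(\dot a_\la\la^{-2})$ and is supported in $|y|\le2$. By \eqref{slow}, $|W|+|\dot W|\ls\dot a_\la\langle y\rangle$. So Lemma \ref{mod} gives
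\[|P_{\partial_t(W+a_\la)}(\tu)|+|\ip{\mathcal S}{\Lambda_W\tu}|\ls\dot a_\la\la^{-2}(\cE+\delta b^2+\kappa).\]

\emph{The term $\cK_W(\tu)$.} By \eqref{GN}, the region $\rho\ge r$ contributes $O(\mathcal B)$. In the region $\rho\le r$ we have $W,\dot W\ge0$, and the nonlinear term is at least $-C\int\omega|\tu|^4$. Write the nondecreasing weight $\omega$ as a superposition of indicator functions of complements of discs. Then \eqref{GN} gives $\int\omega|\tu|^4\ls\delta^2\cD$.

The term containing $\Delta(W+\frac12\dot W)$ is $O(\dot a_\la\la^{-2}\cE)$ on $\rho\le2\la$. On $2\la\le\rho\le r$, since $j\ge20$,
\[\Delta(W+\tfrac12\dot W)=\frac{\ddot a+\frac12\dddot a}{\rho^2}=\frac74\Big(1+\frac{11}{8j}\Big)\frac{\dot a}{j\rho^2}\le\frac{15}8\,\frac{\dot a}{j\rho^2}.\]
Let $g$ be the restriction of $\tu$ to a ray from $q$, as a function of $j$. Since $\partial_jW=-\dot a$,
\[0\le\int W\Big|g_j-\frac gj\Big|^2dj=\int W|g_j|^2dj-\int\frac{\dot a}j|g|^2dj-\Big[\frac{W|g|^2}j\Big]_{j=20}^{j=j(2\la)}.\]
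We integrate over the rays and bound the trace on $\rho=r$ by $\mathcal B$. This gives
\[\int_{2\la\le\rho\le r}\frac{\dot a}{j\rho^2}|\tu|^2\le\int_{2\la\le\rho\le r}W|\nabla\tu|^2+C\mathcal B .\]
Consequently,
\[\cK_W(\tu)\ge\tfrac18\int W_0|\nabla\tu|^2-C\dot a_\la\la^{-2}\cE-C\delta\cD-C\mathcal B .\]

\emph{The motion of the center.} Let $n_0(\rho)$ and $n_1(\rho)$ be the $L^2$ norms of $\tu$ and $\nabla\tu$ on the circle $|z|=\rho$. Put $\Phi(\rho)=\int_\rho^\infty\omega n_0n_1\,d\rho'$. A dyadic decomposition, with \eqref{slow}, \eqref{monohyp} and $\|\tu\|\le\delta$, gives
\[\Phi(\rho)\ls\delta\,\omega(\rho)/\rho\qquad(\rho\le r).\]
By \eqref{slow} and Lemma \ref{mod},
\[|\cT_W(\tu)|\ls|q'|\,\Phi(\la/2)\ls\delta\cD+|\cM(\tu)|\,\Phi(0).\]
Write $\tu=\tu_0+\tu_\perp$, where $\tu_0$ is the angular mean. A radial function has zero momentum, so $\cM(\tu)=\im\int\overline{\tu_\perp}\,\nabla(2\tu_0+\tu_\perp)$. The Poincar\'e inequality on circles then gives $|\cM(\tu)|\ls\int\min(\rho n_1,n_0)\,n_1\,d\rho$. We write $|\cM(\tu)|\Phi(0)$ as a double integral in $(\rho,\rho')$. Where $\rho\le\min(\rho',r)$ we use $\rho n_1$. Elsewhere we use $n_0$ and $\omega(\rho')\le\omega(\rho)$. The result is
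\[|\cM(\tu)|\,\Phi(0)\ls\int_0^r\rho\,n_1^2\,\Phi(\rho)\,d\rho+\Big(\int_0^\infty\omega^{1/2}n_0n_1\,d\rho\Big)^2\ls\delta\cD .\]

\emph{Conclusion.} If $\la/r$ is small in terms of $K_0$, then $K_0\dot a_\la\le\frac12a_\la$ and $K_0\ddot a_\la\le\frac12\dot a_\la$. Insert the above bounds, Lemma \ref{locvir} and $\sigma\gtrsim k/\la^2$ into \eqref{dPsi}:
\begin{multline*}
\Psi'\ge\frac{\dot a_\la}{\la^2}\Big[(cK_0-C)\cE+(c-CK_0\delta)b^2+\Big(c\frac{a_\la}{\dot a_\la}-CK_0\Big)k\Big]\\
+\frac18\int W_0|\nabla\tu|^2-C\delta\cD-CK_0\mathcal B .
\end{multline*}
Choose $K_0$ large and then $\delta$ small. Since $a_\la/\dot a_\la=\frac43j(\la)$ is large, the proposition follows.
\end{proof}

\section{Exterior estimates for returning solutions}\label{s5}

\subsection{A two-sided Strichartz estimate}

In the next lemma, a source supported in the unit disc costs no derivatives outside a larger disc. As in the incoming/outgoing decompositions of \cite{KTV}, we use Duhamel's formula in the direction of time in which the rays avoid the source. We write $B_\rho=\{|x|\le\rho\}$.

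\begin{lemma}\label{lin}
Let $A\ge4$, $K\ge1$, let $I\subset[-2/A,2/A]$ be a compact interval, and put $I_0=I\cap[-1/A,1/A]$. Suppose that $g\in C(I;H^1)$ solves
\[i\partial_tg+\Delta g=F+F_0+\operatorname{div}F_1,\]
where $F_0,F_1$ are supported in $B_1$. Put $m=\sup_I(\|g\|_{L^2(B_{2K})}+\|F_0\|+\|F_1\|)$. For $t\in\partial I$ let $O_t=\R^2\setminus B_K$ if $|t|=2/A$, and $O_t=\R^2$ otherwise. Then, for $l=0,1$,
\[\|\nabla^lg\|_{S(I_0\times\{|x|\ge3\})}\le C\sum_{t\in\partial I}\|\nabla^lg(t)\|_{L^2(O_t)}+C\|\nabla^lF\|_{S'(I)}+C_KA^lm .\]
\end{lemma}

\begin{proof}
At an endpoint $t$ write $g(t)=g^{\rm in}+g^{\rm out}$, where $g^{\rm in}=\eta_Kg(t)$ if $|t|=2/A$ and $g^{\rm in}=0$ otherwise. In Duhamel's formula from either endpoint, the contributions of $g^{\rm out}$ and $F$ are acceptable by the Strichartz estimates. This remains true after applying a Mikhlin multiplier. So only $g^{\rm in},F_0,F_1$ need attention.

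Let $v=6KA$. After applying the multiplier $\eta(\xi/v)$, these three terms contribute at most $Cv^l(1+v|I|)m\le C_KA^lm$, by the Strichartz and Bernstein inequalities.

Split $1-\eta(\xi/v)$ into a bounded number of symbols $\mathsf m$ of order zero, each supported in a cone of half-angle $\pi/8$. Let $e_\pm$ be the unit vectors at angles $\pm\pi/4$ from the axis of the cone. The set $\{|x|\ge3\}$ is covered by the half-planes $\{x\cdot e\ge2\}$ and $\{x\cdot e\le-2\}$ with $e=e_\pm$. On the support of $\mathsf m$ we have $\xi\cdot e\ge|\xi|/3$.

On $\{x\cdot e\ge2\}$ we use Duhamel's formula from the right endpoint of $I$. The kernels which act on $g^{\rm in},F_0,F_1$ have the form
\[\int e^{i(x-x')\cdot\xi+is|\xi|^2}\xi^\nu\,\mathsf m(\xi)\,d\xi,\qquad s\ge0,\quad|\nu|\le2 .\]
For $F_0,F_1$ we have $|x'|\le1$. For $g^{\rm in}$ we have $|x'|\le2K$ and $s\ge1/A$, so that $s|\xi|/3\ge2K$. In both cases,
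\[e\cdot(x-x'+2s\xi)\ge1+s|\xi|/3 .\]
Thus the gradient of the phase is $\gtrsim1+s|\xi|+|x-x'|$. Integrating by parts on dyadic shells, we bound the kernels by $C\langle x-x'\rangle^{-10}$. By Young's inequality these terms contribute $O(m)$. On $\{x\cdot e\le-2\}$ we argue in the same way from the left endpoint.
\end{proof}

\subsection{The nonlinear estimate}

Let $\cI\subset[0,T_1]$ be a compact interval such that
\begin{equation}\label{return}
\|\nabla u\|\ge A_0\ \text{ on }\cI,\qquad\|\nabla u\|=A_0\ \text{ at both endpoints of }\cI .
\end{equation}
We control $q$ through the local center of mass $\mathbf c(t)=\int(x-x_0)\,\eta_{2\rho}(x-x_0)|u|^2$. The decomposition, the continuity equation and $\cM(u)=O(\ve^2)$ show that, when $|q(t)-x_0|\le\rho$,
\begin{equation}\label{com}
\begin{aligned}
|\mathbf c-M_Q(q-x_0)|&\ls\la+\rho\big(|b|+\|\tu\|_{L^2(|z|\le5\rho)}\big),\\
|\mathbf c'|&\ls\|\nabla u\|_{L^2(|z|\ge\rho)}+O(\ve^2)(1+\rho).
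\end{aligned}
\end{equation}

The gradient bound needs control of the center, and \eqref{com} needs a gradient bound. We break this circle by starting from very short time intervals and doubling their length. For $t^*\in\cI$ and $A,\rho>0$ define
\begin{gather*}
\mathcal C_A(t^*,\rho)=\{(t,x):t\in\cI,\ |t-t^*|\le\rho^2/A,\ |x-q(t)|\ge\rho\},\\
X_A(t^*,\rho)=\|u\|_{L^4(\mathcal C_A(t^*,\rho))},\qquad Y_A(t^*,\rho)=\rho\|\nabla u\|_{S(\mathcal C_A(t^*,\rho))}.
\end{gather*}
We fix absolute constants in this order: $K$ large, $\delta_1$ small, $\delta$ small. Consider the statement
\begin{equation}
X_A(t^*,\rho)\le\delta_1,\quad Y_A(t^*,\rho)\le\delta_1A\qquad\text{for all }t^*\in\cI,\ \rho\le K\sqrt{AT_1}.\tag{$H_A$}
\end{equation}

\begin{proposition}\label{ext}
There is $A_1=A_1(A_0,T_1)$ such that $(H_A)$ holds for all $A\ge A_1$ and all small $\ve$. Moreover, let $A\ge A_1$, $\la(t^*)/\delta\le\rho\le\sqrt{AT_1}$ and $I=\{t\in\cI:|t-t^*|\le2\rho^2/A\}$. Then $|q(t)-q(t^*)|\le\rho/16$ on $I$, and
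\begin{equation}\label{rec}
Y_A(t^*,\rho)\le\frac CKY_{2A}(t^*,K\rho)+C\delta_1^2\sup_{t\in I}Y_{2A}(t,\tfrac\rho{16})+C_KA\,m+CA_0\rho+\ve,
\end{equation}
where $m=\sup_I\|u\|_{L^2(\rho/16\le|z|\le5K\rho)}$.
\end{proposition}

\begin{proof}
For fixed $\ve$, $(H_A)$ holds when $A$ is very large. Indeed, $Y_A=O(\sqrt A)$. For $\rho\le A^{1/4}$ the cylinders are short in time, and for $\rho\ge A^{1/4}$ they are far out in space, so $X_A\to0$ uniformly. It therefore suffices to assume $(H_{2A})$, with $A\ge A_1$, and to prove the assertions for $A$. Let $\rho\le K\sqrt{AT_1}$.

Suppose first that $\rho<\la(t^*)/\delta$. The local theory at the scale $\la(t^*)$ gives $Y_A\ls\delta^{-1}$ and $X_A^4\ls\delta^{-2}A^{-1}$. This is sufficient if $A_1$ is large.

Now let $\rho\ge\la(t^*)/\delta$. By Lemma \ref{mod}, $\la\le2\delta\rho$ on $I$ if $A_1$ is large. Hence
\[m\le\sup_I\|u\|_{L^2(|z|\ge\rho/16)}\ls\delta .\]
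By $(H_{2A})$, $\|\nabla u\|_{L^2(|z|\ge\rho)}\le2\delta_1A/\rho$. Use \eqref{com} with $x_0=q(t^*)$, and recall that $\rho\ge\sqrt\ve$. A continuity argument gives $|q(t)-q(t^*)|\le C(\delta+\delta_1)\rho\le\rho/16$ on $I$.

Move $(t^*,q(t^*))$ to the origin, and rescale so that $\rho/4$ becomes the unit of length. Let $\phi=1-\eta(2\,\cdot)$. We apply Lemma \ref{lin}, with parameters $A/16$ and $8K$, to
\[g=\phi u,\qquad F=\phi(f-N_\ve(u)),\qquad F_0=-u\Delta\phi,\qquad F_1=2u\nabla\phi .\]
The set on the left side of the lemma contains $\mathcal C_A(t^*,\rho)$. The support of $\phi$ lies in $O=\{t\in I,\ |z|\ge\rho/16\}$, which is covered by a bounded number of cylinders $\mathcal C_{2A}(t,\rho/16)$ with $t\in I$. By \eqref{GN}, $\ve\|\nabla u\|^2\le1$ and $(H_{2A})$, we have the scale-invariant bound
\[\big\||u|^2+\ve|u|^4\big\|_{L^2(O)}\ls\|u\|_{L^4(O)}^2\ls\delta_1^2 .\]
We use H\"older's inequality, and the Sobolev inequality on the support of $\nabla\phi$. In the rescaled variables this gives
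\[\|F\|_{S'}\ls\delta_1^3+o(\ve),\qquad\|\nabla F\|_{S'}\ls\delta_1^2\big(\sup_{t\in I}Y_{2A}(t,\tfrac\rho{16})+m\big)+o(\ve)(1+\rho).\]

Consider the endpoint terms for $l=1$. An endpoint $t^*\pm2\rho^2/A$ contributes at most $CK^{-1}Y_{2A}(t^*,K\rho)$, and it can occur only if $\rho\le\sqrt{AT_1}$. Any other endpoint of $I$ is an endpoint of $\cI$, and it contributes $O(A_0\rho+m)$ by \eqref{return}. This proves \eqref{rec}, and the first term is absent if $\rho>\sqrt{AT_1}$. Together with the case $l=0$, we obtain
\[X_A\le C\delta_1^3+C_K\delta,\qquad\frac{Y_A}A\le\frac{C\delta_1}K+C\delta_1^3+C_K\delta+CKA_0\sqrt{T_1/A}.\]
By the choice of constants, both right sides are at most $\delta_1$.
\end{proof}

\section{Irreversibility: proof of Theorem \ref{irr}}\label{s6}

The concentration statement follows from the divergence of the gradient, by Lemma \ref{mass} with $x_0=q(t)$. So suppose that, along a subsequence, $\|\nabla u(t_\ve)\|$ is bounded for some $t_\ve\in[T,T_1]$. Choose $A_0$ larger than this bound and than $\|\nabla u_0\|$, and as large as Lemma \ref{dec} requires.

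By \eqref{before} and the uniform local theory, $\|\nabla u(T)\|\to\infty$, and $\|\nabla u\|>A_0$ on a neighborhood of $T$ independent of $\ve$. This neighborhood is contained in an interval $\cI$ satisfying \eqref{return}. We translate so that $T=0$ and $x_T=0$.

From now on, implicit constants may depend on $u_0,A_0,T_1$ unless they are called absolute. They never depend on the small parameter $\tau$ below. We always fix $\tau$ first and then let $\ve\to0$, and $o(1)$ refers to the latter limit.

\subsection{Bounds at the scale of the excess mass}

We have $\la(0)=o(1)$ and $|(\la^2)'|\ls1$. Proposition \ref{ext} gives $|q(t)-q(0)|\ls|t|^{1/2}+o(1)$. By \eqref{before} and Theorem \ref{MR}, $\limsup_{\ve\to0}|q(t)|\to0$ as $t\uparrow0$. Hence $q(0)=o(1)$, and
\begin{equation}\label{holder}
|q(t)|+\la(t)\le C_1|t|^{1/2}+o(1)
\end{equation}
with some $C_1\ge1$. Let $m_\rho(t)=\|\eta_\rho u(t)\|^2-M_Q$. The continuity equation gives
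\begin{equation}\label{flux}
|m_\rho'|\ls\rho^{-1}\|u\|_{L^2(\rho\le|x|\le2\rho)}\|\nabla u\|_{L^2(|x|\ge\rho)}+o(1).
\end{equation}
By \eqref{holder} and $(H_{A_1})$, this is $O(\rho^{-2})$ for $|t|\le c\rho^2$. Together with \eqref{before} and Theorem \ref{MR}, it follows that
\begin{equation}\label{m0}
m_\rho(0)=\|\eta_\rho u^*\|^2+o(1)\qquad\text{for each small }\rho .
\end{equation}

For small $\tau>0$ put
\[r=4C_1\sqrt\tau,\qquad R_*=\tau^{1/8},\qquad\mu=\|\eta_{R_*}u^*\|^2 .\]
By \eqref{ustar},
\begin{equation}\label{mu}
\mu\sim(\log|\log\tau|)^{-2}\sim\|\eta_\rho u^*\|^2\qquad(\tau\le\rho\le R_*).
\end{equation}

\begin{lemma}\label{fine}
For $|t|\le\sqrt\tau$ we have
\begin{equation}\label{fine1}
D+k+\|\tu\|_{L^2(|x|\le R_*)}^2\ls\mu,\qquad\la(t)^2\ls\sqrt\mu\,|t|+o(1).
\end{equation}
For $|t|\le\tau$ and $0<\rho\le r$ we have
\begin{equation}\label{fine2}
\rho\|\nabla u\|_{L^2(|z|\ge\rho)}+\rho\|\nabla\tu\|_{L^2(|z|\ge\rho)}\ls\sqrt\mu+\la^2/\rho^2 .
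\end{equation}
\end{lemma}

\begin{proof}
For $|t|\le\sqrt\tau=R_*^4$, \eqref{flux} and \eqref{m0} give $m_{R_*}(t)\le\mu+CR_*^2\le2\mu$. Also $\bE\la^2/R_*^2\le\mu$. Lemma \ref{mass} gives the first bound in \eqref{fine1}, with an absolute constant. By Lemma \ref{mod}, $|(\la^2)'|\le C\sqrt\mu$ with $C$ absolute, and the second bound follows.

Let $Y=Y_{A_1}\ge Y_{2A_1}$, and put
\[\Gamma(t,\rho)=\sqrt\mu+\frac{\la(t)^2}{\rho^2}+\Big(\frac{\rho^2+|t|}{\sqrt\tau}\Big)^{1/4},\qquad Y_*=\sup_{t\in\cI,\ \rho\le1}\frac{Y(t,\rho)}{\Gamma(t,\rho)}.\]
We may assume $A_1T_1\ge1$, so $Y_*<\infty$ by $(H_{A_1})$. Where $\Gamma$ exceeds a small constant $c$, we have $Y/\Gamma\ls1$.

Suppose that $\Gamma=\Gamma(t^*,\rho)\le c$. Then \eqref{rec} applies, $K\rho\le1$, and $I\subset[-\sqrt\tau,\sqrt\tau]$. We have $\Gamma(t^*,K\rho)\le K^{1/2}\Gamma$. For $t\in I$ we have $\Gamma(t,\rho/16)\le C\Gamma$ with $C$ absolute. By \eqref{fine1} and the decay of $Q_b$, $m\ls\Gamma$. Hence
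\[Y(t^*,\rho)/\Gamma\le C(K^{-1/2}+\delta_1^2)Y_*+O(1)\le\tfrac12Y_*+O(1).\]
Thus $Y_*\ls1$. For $|t|\le\tau$ and $\rho\le r$, the last term of $\Gamma$ is $O(\tau^{1/8})$, which is less than $\sqrt\mu$. This proves \eqref{fine2} for $u$. The bound for $\tu$ follows from the decay of $Q_b$.
\end{proof}

The functions $\la^2$ are uniformly Lipschitz. Passing to a subsequence, we may assume that $\la\to\la_\infty$ uniformly near $t=0$. By \eqref{before}, $\la_\infty(t)\sim\|\nabla U(t)\|^{-1}>0$ for $t<0$.

\subsection{There is no second collapse}

\begin{proposition}\label{nosecond}
$\la_\infty(\tau)>0$ for all sufficiently small $\tau>0$.
\end{proposition}

\begin{proof}
Suppose that $\la_\infty(\tau)=0$. We estimate $\int_0^\tau\cD\,dt$ from above and from below.

\emph{Upper bound.} On $[0,\tau]$ we have $\la\ls\mu^{1/4}r$. By Lemma \ref{fine}, for $\rho\le r$,
\[\rho\|\nabla\tu\|_{L^2(|z|\ge\rho)}\ls\min\big(\sqrt\mu\,\rho/\la,\ \sqrt\mu+\la^2/\rho^2\big)\ls\mu^{1/3}.\]
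So Proposition \ref{mono} applies, and $\mathcal B\ls\mu/r^2$. Summing over $\rho=2^{-n}r\ge\la$, we also find
\begin{align*}
|\Psi|&\ls a(\la)+\sum_\rho a(2\rho)\Big(\sqrt\mu+\frac{\la^2}{\rho^2}\Big)\|\tu\|_{L^2(\rho\le|z|\le2\rho)}\\
&\ls a(\la)+\mu\Big(\sum_\rho a(2\rho)^2\Big)^{1/2}\ls a(\la)+\mu,
\end{align*}
because $\sum_{n\ge1}n^{-3/2}<\infty$. At $t=0$ and at $t=\tau$ we have $a(\la)=o(1)$. Therefore
\begin{equation}\label{upper}
\int_0^\tau\cD\,dt\ls\mu .
\end{equation}

\emph{Lower bound.} Fix a large integer $J$, and let $\rho=2^{-n}r$ with $1\le n\le J$. We take $\tau$ small in terms of $J$. The constants below do not depend on $J$.

Let $\beta$ be a small constant. For $0\le t\le\beta\rho^2$ we have $t\le\tau$, $|q(t)|\le\rho/2$ and $\la^2\ls\sqrt\mu\,\rho^2$. By \eqref{flux} and Lemma \ref{fine}, $|m_\rho'|\ls\mu/\rho^2$ at these times. If $\beta$ is small enough, \eqref{m0} and \eqref{mu} give $m_\rho(t)\gtrsim\mu$. In the upper bound of Lemma \ref{mass}, the terms $\bE\la^2$ and $e^{-\rho/4\la}\le e^{-c\mu^{-1/4}}$ are much smaller than $\mu$. Hence
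\[\mu\ls D+k+\|\tu\|_{L^2(|z|\le3\rho)}^2 .\]

Let $L\ge3$. By \eqref{fine1} there is $\rho'\in[L\rho,2L\rho]$ such that the mean of $|\tu|^2$ on $|z|=\rho'$ is $O(\mu(L\rho)^{-2})$. On each ray we use Hardy's inequality $\int_0^{\rho'}|g(s)-g(\rho')|^2s\,ds\le\int_0^{\rho'}|\partial_sg|^2s^3\,ds$. This yields
\[\|\tu\|_{L^2(|z|\le3\rho)}^2\ls\mu L^{-2}+\int_{|z|\le2L\rho}|z|^2|\nabla\tu|^2 .\]
Fix $L$ so large that the first term can be absorbed. By \eqref{slow},
\[\frac{\omega(\rho)}{\rho^2}\ls\frac{\dot a(\la)}{\la^2},\qquad\frac{\omega(\rho)}{\rho^2}|z|^2\ls\omega(|z|)\quad(|z|\le2L\rho).\]
Thus $\cD\gtrsim\mu\,\omega(\rho)/\rho^2$ for $0\le t\le\beta\rho^2$. Since $\la\ls\mu^{1/4}r$, we have $\omega(\rho)\ge a(\rho)-a(\la)\ge\frac12a(\rho)$ for small $\tau$. Integrating over the disjoint intervals $(\beta\rho^2/4,\beta\rho^2)$, we obtain
\[\int_0^\tau\cD\,dt\gtrsim\mu\sum_{n=1}^Jn^{-3/4}.\]
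This contradicts \eqref{upper} if $J$ is a sufficiently large constant.
\end{proof}

\subsection{There is no rebound}

For $|t|\le\tau$ let $V(t)=\int\varphi|u|^2$, where $\varphi=|x|^2\eta_r^2$. We use \eqref{vir} with the fixed center $0$ and the weight $\tilde W=\partial_{|x|}\varphi/(2|x|)$, which equals $1$ on $B_r$. We have $V'=4P_{\tilde W}(u)+o(1)$. Since $|q|\le r/2$, Lemma \ref{fine} and \eqref{GN} give $|\cK_{1-\tilde W}(u)|\ls\mu/r^2$. By \eqref{sigma}, $\frac d{dt}P_{\tilde W}(u)=\sigma+O(\mu/r^2)$. Therefore
\begin{equation}\label{second}
V(\tau)-2V(0)+V(-\tau)=4\int_{-\tau}^\tau(\tau-|t|)\,\sigma\,dt+O(\mu\tau).
\end{equation}
From \eqref{com}, with $x_0=0$ and $\rho=r$, and from Lemma \ref{fine}, we get $|q(t)|\ls\mu^{1/4}r$. Moreover,
\[\la^2\ls V\ls|q|^2+\la^2+\mu r^2 .\]
Hence $V(\pm\tau)\ls\sqrt\mu\,\tau$ and $V(0)\ls\mu\tau$.

We use \eqref{second} twice. First, since $\sigma\ge0$, it gives
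\[\limsup_{\ve\to0}\int_{|t|\le\tau/2}\sigma\,dt\ls\sqrt\mu,\]
and the right side tends to $0$ with $\tau$. By Proposition \ref{nosecond}, $\la_\infty>0$ on a punctured neighborhood of $0$. So $\sigma\ls\ve/\la^4\to0$ locally uniformly there. These two facts show that $\int_{-\tau}^\tau\sigma\,dt\to0$ for each small fixed $\tau$.

Now \eqref{second} gives $\la(-\tau)^2\ls V(-\tau)\ls\mu\tau$. On the other hand, \eqref{loglog} and \eqref{mu} give $\la_\infty(-\tau)^2\gtrsim\sqrt\mu\,\tau$. Since $\mu\to0$ as $\tau\to0$, this is a contradiction. Theorem \ref{irr} is proved.\qed

\section{NLS on a finite lattice}\label{s7}

We return to the original time variable and take $\theta(s)=s/(1+s)$. Then $|DN_\ve|\ls\ve^{-1}$ and $|D^2N_\ve|\ls\ve^{-1/2}$. Sums over sites and edges carry the weight $h^2$. We write $\nabla_h$ for the difference quotient along the edges of $\Omega$, and define $H^s(\Omega)$ by powers of $1-\Delta_\Omega$. The letter $\Pi$ denotes any quantity bounded by $C\ve^{-C_0}$, where $C_0$ is absolute and $C$ depends on $u_0,\alpha,T_1$.

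The Strichartz estimate \cite[Theorem 1.2]{HKY}, for the pair $(q,r)=(6,4)$, implies for every $\alpha>0$ that
\begin{equation}\label{Str}
\|e^{it\Delta_\Omega}g\|_{L^6([0,1];L^4(\Omega))}\ls\|g\|_{H^{1/3}(\Omega)} .
\end{equation}
We combine it with a modified energy, in the spirit of \cite{OV,Cha}.

\begin{proposition}[Polynomial bounds]\label{H2}
If $u_0\in H^2$ and $xu_0\in L^2$, then $\|w(t)\|_{H^2(\Omega)}+\|xw(t)\|\le\Pi$ on $[0,T_1]$, uniformly in $h$.
\end{proposition}

\begin{proof}
Conservation of mass and energy gives $\|w\|\ls1$ and $\|\nabla_hw\|^2\ls\ve^{-1}$. Commuting $x$ with $\Delta_\Omega$ gives $|\frac d{dt}\|xw\||\ls\|\nabla_hw\|$. Put
\[\mathsf Z=1+\sup_{[0,T_1]}\|\Delta_\Omega w\|,\qquad\mathsf S=\int_0^{T_1}\|\nabla_hw\|_{L^4}^2dt .\]

Let $\nabla_j$ and $\Delta_j$ be the first and second differences in direction $j$. Summation by parts gives $\|\nabla_jg\|_{L^4}^2\ls\|g\|_{L^4}\|\Delta_jg\|_{L^4}$. The operator $\Delta_j$ commutes with $\Delta_\Omega$, and $\|\Delta_jg\|\le\|\Delta_\Omega g\|$. Applying \eqref{Str} to dyadic spectral pieces, and using $\frac75>\frac43$, we get
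\[\|\nabla_he^{it\Delta_\Omega}g\|_{L^2([0,T_1];L^4)}\ls\|g\|_{H^{7/5}}.\]
By Taylor's formula, $\|N_\ve(w)\|_{H^1}\le\Pi$ and $\|N_\ve(w)\|_{H^2}\le\Pi(\mathsf Z+\|\nabla_hw\|_{L^4}^2)$. Interpolation and Duhamel's formula yield
\begin{equation}\label{S}
\mathsf S\le\Pi\,(\mathsf Z+\mathsf S)^{4/5}.
\end{equation}

Next let $n=|w|^2$ and $\mathsf f=n/(1+\ve n)$. Differentiating \eqref{DNLS} in time, we find
\[\frac d{dt}\|w_t\|^2=\sum_x\mathsf f_t\Big(\Delta_\Omega n-\sum_{e\ni x}|\nabla_hw(e)|^2+2\mathsf fn\Big),\]
where the inner sum is the plain sum over the four edges at $x$. On an edge $e=\{x,x'\}$ we have $\nabla_h\mathsf f=c_e\nabla_hn$, with $c_e=(1+\ve n(x))^{-1}(1+\ve n(x'))^{-1}$. Hence
\[\sum_x\mathsf f_t\,\Delta_\Omega n=-\frac12\frac d{dt}\sum_ec_e|\nabla_hn|^2-\frac12\sum_e(\partial_tc_e)|\nabla_hn|^2 .\]
The following pointwise bounds are immediate:
\begin{gather*}
c_e|\nabla_hn|^2\ls\ve^{-1}|\nabla_hw|^2,\qquad|\partial_tc_e|\ls c_e(|w_t(x)|+|w_t(x')|),\\
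|\mathsf f_t|\ls\ve^{-1/2}|w_t|,\qquad|\mathsf f_t|\,\mathsf fn\ls\ve^{-2}|w||w_t|.
\end{gather*}
They give
\[\frac d{dt}\Big(\|w_t\|^2+\frac12\sum_ec_e|\nabla_hn|^2\Big)\le\Pi\,\|w_t\|\big(1+\|\nabla_hw\|_{L^4}^2\big).\]
Since $\|w(0)\|_{H^2(\Omega)}\ls\|u_0\|_{H^2}$ and $\|w_t-i\Delta_\Omega w\|\le\Pi$, we obtain $\mathsf Z\le\Pi(1+\mathsf S)$. With \eqref{S}, this gives $\mathsf Z+\mathsf S\le\Pi(\mathsf Z+\mathsf S)^{4/5}$. Hence $\mathsf Z\le\Pi$.
\end{proof}

\section{Continuum limit: proof of Theorem \ref{main}}\label{s8}

Let $g=p_h(\eta_Rw)$, and let $\Delta_h$ be the five-point Laplacian acting on functions on $\R^2$. Since $\eta_R$ vanishes near the boundary of $\Omega$,
\[i\partial_tg+\Delta_hg+N_\ve(g)=F_h:=p_h\big([\Delta_\Omega,\eta_R]w+N_\ve(\eta_Rw)-\eta_RN_\ve(w)\big).\]
By Proposition \ref{H2}, $\|F_h\|+\|g-p_hw\|\le\Pi h^\alpha$ and $\|\Delta_hg\|\le\Pi$.

Put $\ell=h^{\min(\alpha,1)/2}$. Let $\mathsf P$ be the Fourier multiplier with symbol $\eta(\ell\xi)$, and define $u_\ve=\mathsf Pg$. The symbol of $-\Delta_h$ is comparable to $|\xi|^2$ for $|\xi|\le1/h$. The part of $g$ with frequencies $|\xi|\ge1/h$ has norm $\ls\sup_{|x'|\le h}\|g(\cdot+x')-g\|\le\Pi h$. Therefore
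\[\|u_\ve\|_{H^2}\le\Pi,\qquad\|u_\ve-g\|\le\Pi(\ell^2+h)\le\Pi\ell^2 .\]
The function $u_\ve$ solves the equation in \eqref{SNLS} with
\[f_\ve=(\Delta-\Delta_h)u_\ve+(1-\mathsf P)N_\ve(u_\ve)+\mathsf P\big(N_\ve(u_\ve)-N_\ve(g)+F_h\big).\]
The symbol of $\Delta-\Delta_h$ is $O(h^2|\xi|^4)$, and $\|N_\ve(u_\ve)\|_{H^2}\le\Pi$. Hence, on $[0,T_1]$,
\[\|f_\ve\|_{H^1}+\|u_\ve-p_hw\|\le\Pi\big(h^2\ell^{-3}+\ell+\ell^{-1}(\ell^2+h^\alpha)\big)\le C\ve^{-C_0}\ell .\]
Choose $\beta_0=\min(\alpha,1)/(2C_0+4)$. For $\ve\ge h^{\beta_0}$ the right side is $O(\ve^2)$.

Finally, $u_\ve(0)$ is bounded in $H^2$ and tends to $u_0$ in $L^2$, hence in $H^1$. So all conditions in \eqref{SNLS} hold, and $\|u_\ve-p_hw\|\to0$ uniformly on $[0,T_1]$. Part $(i)$ follows from \eqref{before}, and part $(ii)$ follows from Theorem \ref{irr}.\qed

\end{document}
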